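\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{example}{Example}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Translates of orthogonal complex structures]{Translates of orthogonal complex structures on flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorem of Wang, Yau, and Zheng that classifies compact Levi-Civita flat Hermitian manifolds. On a flat torus, a translate of the twistor map has the same energy and homotopy class as the twistor map, and is therefore holomorphic too. The splitting of the complex structure follows from this by linear algebra.
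\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of results}\label{intro}

A non-K\"ahler Hermitian metric can be flat in several senses, according to whether one uses its Chern, Strominger--Bismut, or Levi-Civita connection. In the compact case all three are now understood. Boothby \cite{Boothby} showed in 1958 that the Chern flat manifolds are covered by complex Lie groups. In 2020, Wang, Yang, and Zheng \cite{WYZ} showed that the Strominger--Bismut flat ones are covered by Lie groups with a bi-invariant metric and a left-invariant complex structure.

For the Levi-Civita connection, Bieberbach's theorem reduces the problem to describing the {\em orthogonal complex structures} on a flat torus, that is, the complex structures for which the flat metric is Hermitian. The constant ones give flat complex tori. Borisov, Salamon, and Viaclovsky \cite{BSV} constructed nonconstant ones in each complex dimension $n\geq3$, and Khan, Yang, and Zheng \cite{KYZ} treated the classification for $n=3$. The general case was settled in 2026 by Wang, Yau, and Zheng \cite{WYauZ}.

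Their answer is phrased in terms of {\em affine BSV tori}, whose definition is recalled in Section~\ref{sec:bsv}. Such a torus fibers over an abelian variety. Its complex structure is constant in the horizontal directions, and in the vertical directions it is a holomorphic function of the base point. An orthogonal complex structure $J$ on a flat torus $V/\Lambda$ can be viewed as a map $x\mapsto J_x\in\End(V)$, called the {\em twistor map}. The generic complex rank of this map is the {\em twistor rank}. The purpose of this article is to give a simpler proof of the following result.

\begin{theorem}[{\cite[Theorem 1]{WYauZ}}]\label{thm1}
Every compact Levi-Civita flat Hermitian manifold $(M^n,J,g)$ with $n\geq3$ has a finite unbranched cover that is holomorphically isometric to a flat complex torus or to an affine BSV torus. In the second case the twistor rank $r$ obeys
\[
0<r<n,\qquad 2r\leq(n-r)(n-r-1).
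\]
\end{theorem}

Integrability of $J$ amounts to the equation $dJ_x(J_xv)=J_x\,dJ_x(v)$. Our main observation is that on a flat torus this equation remains true when the inner $J$ is evaluated at a different point.

\begin{proposition}\label{prop1}
Let $J$ be an orthogonal complex structure on a flat torus $M=V/\Lambda$. Then all translates of the twistor map are holomorphic on $(M,J)$. In other words,
\begin{equation}\label{eq:two-point}
dJ_y(J_xv)=J_y\,dJ_y(v)\qquad\text{for all }x,y\in M\text{ and }v\in V.
\end{equation}
\end{proposition}

The right side of \eqref{eq:two-point} does not involve $x$. So $J$ is constant in every direction of the form $(J_x-J_{x'})v$, and this gives the horizontal--vertical splitting at once.

In \cite{KYZ} the splitting comes from a torsion computation special to $n=3$ and a Riccati equation along the leaves of a foliation. In \cite{WYauZ} it is obtained in two stages. First, the general fibers of the Stein factorization of the twistor map are shown to be subtori, using their first Chern class and the Gauss equation, and then to be parallel, by a countability argument. Second, the quotient is shown to be Moishezon, and its complex structure is proved constant by means of a K\"ahler modification, the Hodge decomposition, and the ramification divisor of the Albanese map. Proposition~\ref{prop1}, which is proved by integration by parts, replaces both stages. Besides calculus on a torus, we use only Bieberbach's theorem, the closed subgroup theorem, the integrality of the first Chern form, and Riemann's criterion for abelian varieties.

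The mechanism behind Proposition~\ref{prop1} is due to Lichnerowicz \cite{Lich} (see also \cite[Section 1]{BBBR}). For a map from a compact balanced manifold to a K\"ahler manifold, the difference between the $\partial$-energy and the $\bar\partial$-energy is a homotopy invariant. What is added here is the application of this principle to translates of the twistor map. That compact flat Hermitian manifolds are balanced is known from Gauduchon \cite{Gauduchon} and Yang--Zheng \cite[Theorem 3]{YangZ}, and both \cite{KYZ} and \cite{WYauZ} rely on it. We prove the cases of these two facts that we need. Several other ingredients appear in \cite{WYauZ} in different roles: the space of directions along which $J$ is constant, the pairing of the Chern form with the balanced metric, and the use of a translation-invariant representative of the Chern class.

Section~\ref{sec:bsv} fixes notation and recalls the affine BSV tori. Section~\ref{sec:classification} contains the proofs of Proposition~\ref{prop1} and Theorem~\ref{thm1}.

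\section{Affine BSV tori}\label{sec:bsv}

Let $V$ be an oriented Euclidean space with orthonormal basis $e_1,\ldots,e_{2n}$, and give $\End(V)$ the inner product $\langle A,A'\rangle=\tr(A^*A')$. The orthogonal complex structures on $V$ that induce the given orientation form the complex manifold
\[
Z_n\cong SO(2n)/U(n),\qquad \dim_{\mathbb C}Z_n=\tfrac12n(n-1).
\]
Its tangent vectors at $I$ are the skew-adjoint endomorphisms $A$ with $AI=-IA$, and its complex structure is $A\mapsto IA$. Note that left multiplication by $I$ is a skew-adjoint isometry of $\End(V)$.

Let $M=V/\Lambda$ be a flat torus. We identify each tangent space with $V$ and write $\partial_j$ for the derivative along $e_j$. An almost complex structure compatible with the metric and the orientation is then the same thing as its twistor map $J:M\to Z_n$. It is well known (see \cite{BSV}) that $J$ is integrable exactly when
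\begin{equation}\label{eq:integrable}
dJ_x(J_xv)=J_x\,dJ_x(v)\qquad\text{for all }x\in M\text{ and }v\in V.
\end{equation}
To check this, put $S(v)=dJ(Jv)-J\,dJ(v)$, which is skew-adjoint. On constant vector fields the Nijenhuis tensor is
\[
[Ju,Jv]-J[Ju,v]-J[u,Jv]=S(u)v-S(v)u.
\]
If it vanishes, then $\langle S(u)v,w\rangle$ is symmetric in $u,v$ and skew in $v,w$, so $S=0$. The converse is clear.

The following definition is that of \cite[Section 2]{WYauZ}. It extends the construction in \cite{BSV}.

\begin{example}[{\bf Affine BSV tori}]
Let $V=H\oplus K$ be an orthogonal splitting with $\dim_{\mathbb R}H=2r$ and $0<r<n$. Let $\Gamma$ be the orthogonal projection of $\Lambda$ to $H$. Assume the following:
\begin{enumerate}
\item $\Lambda\cap K$ is a full lattice in $K$, so that $B=H/\Gamma$ is a torus and there is a projection $\pi:M\to B$;
\item $H$ carries a constant orthogonal complex structure $J_0$ for which $B$ is an abelian variety;
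\item $f$ is a holomorphic map of generic rank $r$ from $B$ to the space $Z_{n-r}$ of orthogonal complex structures on $K$ with a fixed orientation.
\end{enumerate}
The flat torus $M$ with the structure $J_x=J_0\oplus f(\pi(x))$ is called an affine BSV torus.
\end{example}

Since $f$ is holomorphic, this $J$ satisfies \eqref{eq:integrable}. Since $\pi$ is a submersion, its twistor rank is $r$.

\section{Classification}\label{sec:classification}

We begin with two known facts and include their proofs. The first concerns the pullback of the K\"ahler form of $Z_m$. For a smooth map $I$ from a manifold to $Z_m$, define the $2$-form
\[
\beta_I(u,v)=\langle I\,dI(u),dI(v)\rangle=-\tr\bigl(I\,dI(u)\,dI(v)\bigr).
\]

\begin{lemma}\label{lemma1}
The form $\frac1{8\pi}\beta_I$ is closed and has integral periods.
\end{lemma}

\begin{proof}
Let $P=\frac12(1-iI)$ be the projection onto the $i$-eigenbundle of $I$. The connection $P\circ d$ on this bundle has curvature $P\,dP\wedge dP$. Its first Chern form, evaluated on $u,v$, is
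\[
\frac{i}{2\pi}\tr\bigl(P\,[dP(u),dP(v)]\bigr)
=-\frac1{16\pi}\tr\bigl(I\,[dI(u),dI(v)]\bigr)=\frac1{8\pi}\beta_I(u,v).\qedhere
\]
\end{proof}

The second says that the flat metric is balanced, that is, its fundamental form is coclosed.

\begin{lemma}[\cite{Gauduchon,YangZ}]\label{lemma2}
If $J$ is an orthogonal complex structure on $M=V/\Lambda$, then each vector field $Je_j$ is divergence free.
\end{lemma}

\begin{proof}
Fix a point of $M$. For $w\in V$, let $A_w\in\End(V)$ be the Jacobian of the vector field $Jw$ at that point, so that $A_wu=dJ(u)w$. Equation \eqref{eq:integrable} gives $A_wJ=JA_w$. Since $dJ(u)$ anticommutes with $J$, we also have $A_{Jw}=-JA_w$. Hence $A_{Jw}^2=-A_w^2$. The quadratic form $w\mapsto\tr(A_w^2)$ thus changes sign under an isometry of $V$, so its trace $\sum_j\tr(A_{e_j}^2)$ is zero.

For any vector field $X=\sum_kX^ke_k$ on $M$, two integrations by parts give
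\[
\int_M(\dv X)^2=\int_M\sum_{k,l}\partial_kX^k\,\partial_lX^l=\int_M\sum_{k,l}\partial_lX^k\,\partial_kX^l.
\]
For $X=Je_j$ the last integrand is $\tr(A_{e_j}^2)$. Summing over $j$ yields $\int_M\sum_j(\dv Je_j)^2=0$.
\end{proof}

We now apply Lichnerowicz's computation to the translates of $J$.

\begin{proof}[{\bf Proof of Proposition \ref{prop1}.}]
For $a\in V$, let $I:M\to Z_n$ be the translate $I_x=J_{x+a}$, and set
\[
E(a)=\int_M\sum_j\bigl|dI(Je_j)-I\,dI(e_j)\bigr|^2.
\]
By \eqref{eq:integrable}, $E(0)=0$. At each point $\{Je_j\}$ is an orthonormal basis of $V$, and multiplication by $I$ is an isometry. Expanding the square therefore gives
\begin{equation}\label{eq:energy}
E(a)=2\int_M|dI|^2-2\int_M\sum_j\beta_I(e_j,Je_j).
\end{equation}
The first integral does not depend on $a$, because translations are isometries.

Neither does the second. Indeed, $\beta_I$ is the pullback of the closed form $\beta_J$ by a translation, which is homotopic to the identity. So $\beta_I-\beta_J=d\gamma$ for some $1$-form $\gamma$ on $M$. Write $\gamma_j=\gamma(e_j)$. As $J$ is skew-adjoint,
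\[
\sum_jd\gamma(e_j,Je_j)=\sum_{j,k}\langle Je_j,e_k\rangle(\partial_j\gamma_k-\partial_k\gamma_j)=-2\sum_j\langle Je_j,\nabla\gamma_j\rangle,
\]
and this has integral zero by Lemma~\ref{lemma2}.

Thus $E(a)=E(0)=0$, and the integrand defining $E(a)$ vanishes identically. This is \eqref{eq:two-point} with $y=x+a$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm1}.}]
Bieberbach's theorem states that a compact flat Riemannian manifold is finitely covered by a flat torus. We may therefore assume that $M=V/\Lambda$, oriented by $J$. If $J$ is constant, then $M$ is a flat complex torus. Suppose that it is not, and put
\[
K=\{v\in V\mid dJ_y(v)=0\text{ for all }y\in M\},\qquad H=K^\perp\neq0.
\]

By \eqref{eq:two-point}, each $J_x$ preserves $K$, and hence also $H$. Subtracting the equations \eqref{eq:two-point} for two points $x$ and $x'$ shows that $(J_x-J_{x'})V\subset K$. Consequently
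\[
(J_x-J_{x'})H\subset H\cap K=0.
\]
So $J_x|_H$ is a constant orthogonal complex structure $J_0$. Write $\dim_{\mathbb R}H=2r$. As $J$ is not constant, $H\neq V$, and thus $0<r<n$.

The translations of $M$ that preserve $J$ form a closed subgroup with Lie algebra $K$. Its identity component $K/(\Lambda\cap K)$ is therefore compact, which is condition (1) in the definition of an affine BSV torus. The quotient of $M$ by this subtorus is $B=H/\Gamma$, and $J_0$ makes it a complex torus. The twistor map descends to $B$, so
\[
J_x=J_0\oplus f(\pi(x))
\]
for a smooth map $f:B\to Z_{n-r}$. For $v\in H$, equation \eqref{eq:integrable} reads $df(J_0v)=f\,df(v)$. Hence $f$ is holomorphic.

It remains to show that $B$ is an abelian variety and that $f$ has generic rank $r$. Let $\bar\beta$ be the average of $\beta_f$ over all translations of $B$. It is a constant $2$-form with the same periods as $\beta_f$. Since $f$ is holomorphic,
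\[
\bar\beta(u,J_0v)=\frac1{\vol(B)}\int_B\langle df(u),df(v)\rangle,\qquad u,v\in H.
\]
The right side is symmetric, and it is positive definite because $H\cap K=0$. Together with Lemma~\ref{lemma1}, this shows that $\frac1{8\pi}\bar\beta$ is a constant positive $(1,1)$-form with integral periods. By Riemann's criterion \cite[Chapter 2, Section 6]{GH}, a complex torus carrying such a form is an abelian variety. This is condition (2).

Finally, since $\beta_f$ and $\bar\beta$ are cohomologous,
\[
\int_B\beta_f^{\,r}=\int_B\bar\beta^{\,r}>0.
\]
So $\beta_f$ is nondegenerate at some point, and $df$ is injective there. The holomorphic map $f$ thus has generic rank $r$, which is condition (3). Therefore $M$ is an affine BSV torus of twistor rank $r$, and
\[
r\leq\dim_{\mathbb C}Z_{n-r}=\tfrac12(n-r)(n-r-1).\qedhere
\]
\end{proof}

\end{document}
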